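\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem*{remark}{Remark}

\title{Matching perpetual option prices with a single jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekstr\"om and Hobson proved that perpetual American put prices, given
for all strikes and not necessarily smooth, can be reproduced by a
time-homogeneous Markov stock price model. We give an elementary proof
of their theorem, using an explicit process with at most one jump. The
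proof works under a weaker hypothesis, which is also necessary, and it
yields a true martingale with no jump at time zero.
\end{abstract}

\section{Introduction}

A stock price model assigns to each perpetual American put a price,
namely the value of an optimal stopping problem. Calibration runs in
the opposite direction: the prices are known for every strike, and a
model has to be found. Since these contracts have no maturity, it is
natural to ask for a model which is time-homogeneous.

For smooth prices the problem was solved by Alfonsi and
Jourdain~\cite{AJ} and by Ekstr\"om and Hobson~\cite{EH}, who recover a
local volatility function. The main theorem of~\cite{EH}, Theorem~4.2,
removes the smoothness assumption. It provides a time-homogeneous Markov
model for any nondecreasing convex price function which obeys the
no-arbitrage bounds and equals the intrinsic value for large strikes.
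The proof passes from the prices to a dual function, then to a scale
function and a speed measure, and finally to a time change of Brownian
motion. It uses local times, the It\^o--Tanaka formula and an analysis
of several types of boundary behavior. Hobson and Klimmek~\cite{HK}
treat more general payoffs by means of generalized convexity, again
within the class of generalized diffusions.

In the present article we prove the theorem by a direct construction on
the unit interval. The stock price slides down a deterministic curve
until a random time. It then jumps above its initial value, and from
there it grows at the interest rate. The curve and the law of the jump
time are given by integrals involving one quantile function. In such a
model a stopping rule has essentially only one decision to make, which
is how long to wait, and so the put prices can be read off. No duality
or stochastic calculus is needed, and kinks and linear pieces of the
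price function require no separate treatment.

The argument also gives more than Theorem~4.2 of~\cite{EH}. The
discounted stock price is a uniformly integrable martingale, the paths
are right-continuous at time zero, and there need not be any strike for
which immediate exercise is optimal. On the other hand, our process is
not a generalized diffusion. The theorem does not ask for one, but a
reader who wants such a model, or the volatility formula for smooth
prices, should turn to~\cite{EH}.

Several of the ingredients are known. Reading a convex price function as
a probability law goes back to Breeden and Litzenberger~\cite{BL}. Cox
and Hoeggerl~\cite{CH}, Section~2, observe for a finite horizon that the
American put is easily priced if the stock jumps to a given law at time
zero and then grows at the interest rate; that model is in general
neither time-homogeneous nor right-continuous. Our curve of running
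averages of a quantile function is taken from the martingale of Dubins
and Gilat~\cite{DG}. The filtration is the single jump filtration of
Dellacherie~\cite{Del}, whose martingales are studied by Herdegen and
Herrmann~\cite{HH} and Gushchin~\cite{Gus}. What we add is a choice of
clock, probability measure and jump size which absorbs the discounting
and makes the process time-homogeneous. No result from these papers is
assumed below.

\section{The forward problem}

Fix an interest rate $r>0$ and a current stock price $x_0>0$. If $X$ is
a nonnegative, right-continuous, adapted process with $X_0=x_0$, then
its perpetual put prices are
\begin{equation}\label{hatP}
\hat P(K)=\sup_\tau\E\bigl[e^{-r\tau}(K-X_\tau)^+\bigr],\qquad K>0.
\end{equation}
Here $\tau$ ranges over all stopping times, and the payoff is zero on
$\{\tau=\infty\}$. The next proposition serves only to show that our
hypothesis cannot be weakened; it is not used in the construction.

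\begin{proposition}\label{necessary}
The function $\hat P$ is nondecreasing and convex, it satisfies
$(K-x_0)^+\leq\hat P(K)\leq K$, and $K-\hat P(K)\to x_0$ as
$K\to\infty$.
\end{proposition}

\begin{proof}
Monotonicity, convexity and the upper bound are inherited from the
payoff, and $\tau=0$ gives the lower bound. Let
$I_\ep=\inf_{t\leq\ep}X_t$. The discounted payoff is at most
$(K-I_\ep)^+$ if $\tau\leq\ep$, and at most $Ke^{-r\ep}$ otherwise.
Hence
\[
x_0\geq K-\hat P(K)\geq\E\bigl[I_\ep\wedge K(1-e^{-r\ep})\bigr].
\]
Let $K\uparrow\infty$ and then $\ep\downarrow0$. Since
$I_\ep\uparrow x_0$, monotone convergence gives the limit.
\end{proof}

\section{The inverse problem}

Now let $P:(0,\infty)\to[0,\infty)$ be a given price function with the
properties just found.

\begin{hypothesis}\label{hyp}
\mbox{}
\begin{enumerate}
\item[(i)] $(K-x_0)^+\leq P(K)\leq K$ for every $K>0$.
\item[(ii)] The function $P$ is convex and nondecreasing.
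\item[(iii)] $K-P(K)\to x_0$ as $K\to\infty$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{main}
Under Hypothesis~\ref{hyp} there is a nonnegative, right-continuous,
time-homogeneous strong Markov process $X$ with $X_0=x_0$ such that
$(e^{-rt}X_t)_{t\geq0}$ is a uniformly integrable martingale and
\[
\sup_\tau\E\bigl[e^{-r\tau}(K-X_\tau)^+\bigr]=P(K)
\qquad\text{for all }K>0.
\]
\end{theorem}

\begin{remark}
Theorem~4.2 of~\cite{EH} assumes (i) and (ii), together with the
existence of $K^*\in(x_0,\infty)$ such that $P(K)=K-x_0$ on
$[K^*,\infty)$ and $P(K)>K-x_0$ on $[x_0,K^*)$. This implies (iii). Its
conclusion is that the prices are matched by a time-homogeneous Markov
process, right-continuous for $t>0$, whose discounted value is a local
martingale. It is therefore contained in Theorem~\ref{main}.
\end{remark}

The prices enter the proof only through the following standard
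representation.

\begin{lemma}\label{quantile}
There is a nondecreasing function $q:(0,1)\to[0,\infty)$ such that
\begin{equation}\label{rep}
P(K)=\int_0^1\bigl(K-q(u)\bigr)^+du\quad\text{for all }K>0,
\qquad\int_0^1q(u)\,du=x_0.
\end{equation}
\end{lemma}

\begin{proof}
Put $P=0$ on $(-\infty,0]$. By (i) and (ii), $P$ is then convex on $\R$
and $P(K)/K\to1$ as $K\to\infty$. Its right derivative $F$ is thus the
distribution function of a law on $[0,\infty)$. Let
$q(u)=\inf\{k:F(k)\geq u\}$, so that $\{q\leq k\}$ has Lebesgue measure
$F(k)$. Fubini's theorem gives
$\int_0^1(K-q)^+\,du=\int_0^KF(k)\,dk=P(K)$. Consequently,
$\int_0^1(q\wedge K)\,du=K-P(K)$, and (iii) gives the second identity.
\end{proof}

\section{Constructing the model}

Since $q$ is nondecreasing, \eqref{rep} says that $P(K)$ is the supremum
over $p$ of $\int_0^p(K-q)\,du$. We shall arrange that this integral is
the value of exercising at time $t$ if the stock has not yet jumped,
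where $p=p(t)$ is the discounted probability of that event.

Fix a constant $c>x_0$ and let $w=q/(c+q)$, a nondecreasing function
with values in $[0,1)$. For $0<u\leq1$ define
\begin{equation}\label{GT}
G(u)=\exp\biggl\{-\int_u^1\frac{w(v)}{v}\,dv\biggr\},\qquad
T(u)=\frac1r\int_u^1\frac{1-w(v)}{v}\,dv,
\end{equation}
so that $e^{-rT(u)}G(u)=u$. The function $T$ is continuous and strictly
decreasing, with $T(1)=0$. Also, $T(0+)=\infty$ because $1-w$ is bounded
away from zero near the origin. Set $T(0)=\infty$, and let
$p:[0,\infty]\to[0,1]$ be the inverse of $T$.

Our sample space is $\Omega=[0,1)$ with its Borel sets, and $\Prob$ is
the probability measure with distribution function $G$. It has mass
$G(0+)$ at zero and density $G(u)w(u)/u=e^{rT(u)}w(u)$ on $(0,1)$. We
regard $T$ and $q$ as random variables, with $q(0)=0$. Then $T>0$ and
$\{T>t\}=[0,p(t))$, and for $t<\infty$ and Borel functions $f\geq0$ we
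have
\begin{equation}\label{key}
e^{-rt}\Prob(T>t)=p(t),\qquad
\E[e^{-rT}f]=\int_0^1f(u)w(u)\,du.
\end{equation}
The candidate process is
\begin{equation}\label{X}
X_t=\begin{cases}x(t),&t<T,\\(c+q)\,e^{r(t-T)},&t\geq T,\end{cases}
\qquad\text{where}\quad
x(t)=\frac1{p(t)}\int_0^{p(t)}q(u)\,du.
\end{equation}
The function $x$ is nonnegative, continuous and nonincreasing, and
$x(0)=x_0$ by~\eqref{rep}. Thus $X$ is nonnegative and right-continuous,
$X_0=x_0$, and $X_t>x_0$ exactly when $t\geq T$.

Let $(\F_t)_{t\geq0}$ be the natural filtration of $X$. Then $\F_t$
consists of those Borel sets which either contain $\{T>t\}$ or are
disjoint from it. Indeed, each $X_s$ with $s\leq t$ is constant on
$\{T>t\}$, and the events $\{X_s>x_0\}=[p(s),1)$, $s\leq t$, generate
all such sets. The filtration is right-continuous, since $\{T>t\}$ is
the increasing union of the nonempty sets $\{T>t+1/n\}$. Its stopping
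times have the following well-known form (cf.~\cite{Gus},
Proposition~1).

\begin{lemma}\label{stopping}
For each stopping time $\tau$ there is a constant $s\in[0,\infty]$ such
that $\tau=s$ on $\{T>s\}$ and $\tau\geq T$ on $\{T\leq s\}$.
\end{lemma}

\begin{proof}
Take $s=\tau(0)$. For finite $t$ we have $\{\tau=t\}\in\F_t$ and
$0\in\{T>t\}$. Hence $\{\tau=t\}$ contains $\{T>t\}$ if $t=s$, and is
disjoint from it if $t\neq s$. So $\tau=s$ on $\{T>s\}$, and $\tau<T$
nowhere else.
\end{proof}

\begin{lemma}\label{martingale}
The discounted price $(e^{-rt}X_t)_{t\geq0}$ is a uniformly integrable
martingale.
\end{lemma}

\begin{proof}
Let $Z=e^{-rT}(c+q)$. Since $(c+q)w=q$, the identities~\eqref{key} give
\[
\E[Z;T>t]=\int_0^{p(t)}q(u)\,du=p(t)x(t)=\E[e^{-rt}X_t;T>t].
\]
In particular, $\E Z=x_0<\infty$. On $\{T\leq t\}$ we have
$e^{-rt}X_t=Z$. By the description of $\F_t$, it follows that
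$e^{-rt}X_t=\E[Z\mid\F_t]$.
\end{proof}

\begin{lemma}\label{markov}
$X$ is a time-homogeneous strong Markov process.
\end{lemma}

\begin{proof}
We first specify the law $Q_y$ of the process started at $y$. For
$y>x_0$, let $Q_y$ be the unit mass on the path $t\mapsto ye^{rt}$. For
$y=x(s)$, let $Q_y$ be the law of $(X_{s+t})_{t\geq0}$ given $T>s$, an
event of positive probability.

To see that this does not depend on the choice of $s$, suppose that
$x(s)=x(s')=y$ with $s<s'$. The nondecreasing function $q$ then has the
same average $y$ over $(0,p(s'))$ as over $(0,p(s))$, so $q=y$ on
$(0,p(s))$. On this interval $w=(1-w)y/c$, and so $\log G+ryT/c$ is
constant there, by~\eqref{GT}. That is, $\Prob(T>t)$ is proportional to
$e^{-ryt/c}$ for $t\geq s$. Both $s$ and $s'$ therefore give the same
law: the process waits at $y$ for an exponential time of rate $ry/c$
(forever if $y=0$), jumps to $c+y$, and then grows at rate $r$. Thus
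$Q_y$ is well defined. It is measurable in $y$, since we may take for
$s$ the monotone function $\inf\{t:x(t)=y\}$.

Now let $\tau$ be a stopping time, with $s$ as in Lemma~\ref{stopping}.
On $\{T\leq\tau<\infty\}$ we have $X_\tau>x_0$ and
$X_{\tau+t}=X_\tau e^{rt}$. The event $\{\tau<T\}=\{T>s\}$, if nonempty,
is an atom of $\F_s$ on which $\tau=s$. It is therefore an atom of
$\F_\tau$, and on it $X_\tau=x(s)$. In both cases the conditional law of
$(X_{\tau+t})_{t\geq0}$ given $\F_\tau$ is $Q_{X_\tau}$, as required.
The same property holds under every $Q_y$: trivially if $y>x_0$, and by
conditioning on $\{T>s\}$ if $y=x(s)$.
\end{proof}

\section{Determining the put prices}

It remains to compute the prices~\eqref{hatP} for the
process~\eqref{X}. Together with Lemmas~\ref{martingale}
and~\ref{markov}, the following result proves Theorem~\ref{main}.

\begin{proposition}
$\hat P(K)=P(K)$ for every $K>0$.
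\end{proposition}

\begin{proof}
For $s<\infty$, \eqref{key} and~\eqref{X} give
\begin{equation}\label{before}
\E\bigl[e^{-rs}(K-X_s)^+;T>s\bigr]=p(s)\bigl(K-x(s)\bigr)^+
=\biggl(\int_0^{p(s)}(K-q)\,du\biggr)^+.
\end{equation}
If $P(K)>0$, then $\{u\in(0,1):q(u)<K\}$ is an interval with endpoints
$0$ and $a>0$. For $s=T(a)$ the right-hand side of~\eqref{before} equals
$P(K)$, by~\eqref{rep}. Hence $\hat P(K)\geq P(K)$, and this is trivial
if $P(K)=0$.

Conversely, let $\tau$ be any stopping time, with $s$ as in
Lemma~\ref{stopping}. By~\eqref{before},
\[
\E\bigl[e^{-r\tau}(K-X_\tau)^+;T>s\bigr]\leq\int_0^{p(s)}(K-q)^+\,du,
\]
where both sides vanish if $s=\infty$. On $\{T\leq s\}=[p(s),1)$ we have
$\tau\geq T$, and $X_\tau\geq q$ whenever $\tau$ is finite. So,
by~\eqref{key} and since $w\leq1$,
\[
\E\bigl[e^{-r\tau}(K-X_\tau)^+;T\leq s\bigr]
\leq\E\bigl[e^{-rT}(K-q)^+;T\leq s\bigr]
\leq\int_{p(s)}^1(K-q)^+\,du.
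\]
The two bounds add up to $P(K)$.
\end{proof}

\begin{remark}
The supremum is attained at a finite deterministic time, so it makes no
difference whether infinite stopping times are admitted. Nor does it
matter if the filtration is completed, since each stopping time of the
completion of a right-continuous filtration is almost surely equal to a
stopping time of the original one.
\end{remark}

\section{Examples}

By~\eqref{GT}, a stock which has not jumped before time $t$ does so with
intensity $rq(p(t))/c$, and it lands at $c+q(p(t))$. We describe the
resulting model in two cases.

\subsection{Smooth prices}

\begin{eg}
Let $P$ be the Black--Scholes prices for volatility $\sigma$, and write
$\beta=2r/\sigma^2$ and $K^*=x_0(1+1/\beta)$. Then
$P'(K)=(K/K^*)^\beta$ for $K<K^*$, so $q(u)=K^*u^{1/\beta}$. With
$c=K^*$ we find
\[
x(t)=\frac{x_0}{2e^{\sigma^2t/2}-1},\qquad
\Prob(T>t)=\bigl(2-e^{-\sigma^2t/2}\bigr)^{-\beta}.
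\]
At a level $y\leq x_0$ the stock falls with speed
$\frac12\sigma^2y(1+y/x_0)$, and it jumps to $K^*(1+y/x_0)$ with
intensity $ry/x_0$. Perpetual put prices at time zero do not distinguish
this process from geometric Brownian motion.
\end{eg}

\subsection{Piecewise linear prices}

\begin{eg}
Let $x_0=1$ and $P(K)=\max\{K/3,(2K-1)/3,K-1\}$. These are the prices in
Example~8.4 of~\cite{EH}, where the model jumps at time zero. Here $q$
takes the values $0$, $1$ and $2$ on successive thirds of the unit
interval. Choose $c=2$. While sliding from $1$ to $1/2$, the stock jumps
to $4$ with intensity $r$. While sliding from $1/2$ to $0$, it jumps to
$3$ with intensity $r/2$. If it reaches zero, it stays there. When the
curve $x$ arrives at $1$, $1/2$ and $0$, the value of $p$ is $1$, $2/3$
and $1/3$, respectively, which gives the three linear pieces of $P$.
\end{eg}

\end{document}
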